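# Sofic entropy of amenable group actions: a short proof without quasi-tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen proved that the sofic entropy of a finite-valued process over an amenable group equals its classical entropy, for every sofic approximation. We give a short, self-contained proof. It uses only Følner sets, elementary properties of Shannon entropy and Chebyshev's inequality. The action need not be ergodic or free. The same argument covers random sofic approximations, upper-sofic entropy, and the Kerr–Li extension to actions without a finite generator.

## 1. Introduction

### The theorem

Let $G$ be a countable amenable group. Fix a Følner sequence $(F_n)$, that is, nonempty finite sets with $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. Let $(T_g)_{g\in G}$ be a measure-preserving action on a probability space $(X,\mu)$, and let $\phi:X\to A$ be a measurable map to a finite set. For finite $F\subset G$, put $\phi^F(x)=(\phi(T_fx))_{f\in F}$ and let $\mu_F$ be the law of $\phi^F$. With $H$ denoting Shannon entropy, the *classical entropy* of $\phi$ is
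$$h=h(\phi)=\lim_{n\to\infty}\frac{H(\mu_{F_n})}{|F_n|}.$$

A *sofic approximation* $\Sigma$ is a sequence of maps $\sigma^i:G\to\operatorname{Sym}(V_i)$, where the $V_i$ are finite sets with $m_i=|V_i|\to\infty$, subject to two conditions. We drop the index $i$ and write $\sigma_g$, $V$ and $m$. The conditions are that, as $i\to\infty$:

- for all $g,g'\in G$, we have $\sigma_g\sigma_{g'}p=\sigma_{gg'}p$ for all but $o(m)$ points $p\in V$;
- for all $g\ne g'$, we have $\sigma_gp\ne\sigma_{g'}p$ for all but $o(m)$ points $p\in V$.

For $\psi\in A^V$ and nonempty finite $W\subset G$, put
$$\psi^W(p)=(\psi(\sigma_wp))_{w\in W},\qquad P^W_\psi=\frac1m\sum_{p\in V}\delta_{\psi^W(p)}.$$
Let $d(\nu,\nu')=\frac12\|\nu-\nu'\|_1$. The set of *microstates* and the *sofic entropy* [3] are
$$\Omega(W,\varepsilon)=\{\psi\in A^V: d(P^W_\psi,\mu_W)<\varepsilon\},\qquad
h(\Sigma,\phi)=\inf_{W}\inf_{\varepsilon>0}\limsup_{i\to\infty}\frac{\log|\Omega(W,\varepsilon)|}{m}.$$

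**Theorem 1** (Bowen [4, Theorem 1.2]). *For every sofic approximation $\Sigma$ of $G$, we have $h(\Sigma,\phi)=h(\phi)$.*

Bowen states this for infinite $G$. We do not need that assumption.

### Previous proofs

I know of two.

Bowen [4] treats $G=\mathbb Z$ first, develops a relative entropy theory for random sofic approximations, and transfers the result to $G$ by orbit equivalence. He uses the Connes–Feldman–Weiss theorem [8], the Rudolph–Weiss theorem [17], and the Elek–Szabó structure theorem for sofic approximations of amenable groups [10].

Kerr and Li [14] gave a more direct proof, which also covers actions without a finite generator and topological entropy; see also [15, Chapter 10]. It rests on a Rokhlin lemma for sofic approximations, obtained from the multi-scale quasi-tiling argument of Ornstein and Weiss [16].

### What is new

The contribution is the proof of the inequality $h(\Sigma,\phi)\ge h$. We define a random microstate by one formula, (4) below, using a single Følner set. We then estimate its entropy and the mean and variance of its empirical distribution.

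The formula cuts $V$ into random pieces and fills each piece with an independent sample of the process. We never need to control the shapes of the pieces, because $H(\mu_S)\ge h|S|$ holds for *every* finite $S\subset G$. As a result, the proof needs no quasi-tiling, orbit equivalence, ergodic theorem, Shannon–McMillan theorem or ergodic decomposition. It also loses nothing in the exponent: it gives
$$|\Omega(W,\varepsilon)|\ge c\,e^{hm}\quad\text{for all large } i,$$
where neither $c>0$ nor the threshold for $i$ depends on the $A$-valued process.

The individual ingredients are known.

- Selecting the candidate with the least random label is Broder's min-hash rule [5]. Related random partitions appear in [6], and in connection with amenability in [2, 11].
- Shearer's inequality [7] and the infimum rule that follows from it are classical; see Downarowicz, Frej and Romagnoli [9]. We reprove both in Section 2.
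- The variance estimate is of the kind Bowen used for Bernoulli shifts [3].
- The upper bound in Section 3 is a routine use of Shearer's inequality, and I claim no novelty for it. Related upper bounds appear in [1].

Sections 2–4 are the complete proof of Theorem 1. Section 5 gives the extensions.

## 2. Two classical inequalities

**Shearer's inequality.** *Let $Z=(Z_p)_{p\in V}$ be a finite family of finite-valued random variables. If $S_1,\dots,S_r\subset V$ cover each point of $V$ exactly $k$ times, then*
$$kH(Z)\le\sum_j H(Z|_{S_j}).\tag{1}$$

*Proof.* Order $V$ and put $a_p=H(Z_p\mid Z_q,\ q<p)$. By the chain rule, $H(Z)=\sum_pa_p$. Since conditioning does not increase entropy, the chain rule also gives $H(Z|_{S_j})\ge\sum_{p\in S_j}a_p$. Sum over $j$. ∎

**Infimum rule.** *For every finite $S\subset G$,*
$$H(\mu_S)\ge h|S|.\tag{2}$$

*Proof.* Assume $S\neq\emptyset$. The sets $Sg\cap F_n$, for $g\in S^{-1}F_n$, cover each point of $F_n$ exactly $|S|$ times. By invariance of $\mu$, we have $H(\mu_{Sg\cap F_n})\le H(\mu_{Sg})=H(\mu_S)$. So (1) gives
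$$|S|\,H(\mu_{F_n})\le|S^{-1}F_n|\,H(\mu_S).$$
Divide by $|F_n|$ and let $n\to\infty$. ∎

## 3. The upper bound

Fix a nonempty finite $F\subset G$. Let $b$ be the proportion of $p\in V$ for which the points $\sigma_fp$, $f\in F$, are not all distinct. Then $b\to0$ as $i\to\infty$.

For each $p\in V$, take the set $\{\sigma_fp:f\in F\}$ if these points are distinct, and take the $|F|$ singletons $\{\sigma_fp\}$ otherwise. Each $\sigma_f$ is a permutation, so the resulting family covers every point of $V$ exactly $|F|$ times. By (1), any random element $\xi$ of $A^V$ satisfies
$$|F|\,H(\xi)\le\sum_{p\in V}H(\xi^F(p))+bm|F|\log|A|.$$
The average of the laws of the $\xi^F(p)$ is $\mathbb EP^F_\xi$. By concavity of entropy,
$$\frac{H(\xi)}m\le\frac{H(\mathbb EP^F_\xi)}{|F|}+b\log|A|.\tag{3}$$

If $\Omega(F,\varepsilon)$ is nonempty, take $\xi$ uniform on it. Then $H(\xi)=\log|\Omega(F,\varepsilon)|$, and $d(\mathbb EP^F_\xi,\mu_F)<\varepsilon$ by convexity. Let $i\to\infty$ and then $\varepsilon\to0$ in (3). By continuity of $H$, we obtain $h(\Sigma,\phi)\le H(\mu_F)/|F|$. Taking $F=F_n$ and letting $n\to\infty$ gives $h(\Sigma,\phi)\le h$.

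## 4. The lower bound

Fix $W$ and $\varepsilon$. By the Følner property, there is a nonempty finite $F\subset G$ such that the sets
$$I=\bigcap_{w\in W}w^{-1}F,\qquad J=\bigcup_{w\in W}w^{-1}F$$
satisfy $|I|\ge(1-\varepsilon/2)|J|$.

**The random microstate.** Give each $v\in V$ a *label* $u_v$, uniform in $[0,1]$, and a point $x_v\in X$ with law $\mu$, all independently. Almost surely the labels are distinct.

The *candidates* of $p\in V$ are the points $\sigma_{f^{-1}}p$, $f\in F$. Let $c_p$ be the candidate with the least label. Let $f_p$ be the first element of $F$, in some fixed order, such that $c_p=\sigma_{f_p^{-1}}p$. Define
$$\boxed{\ \xi(p)=\phi\big(T_{f_p}\,x_{c_p}\big).\ }\tag{4}$$

**Step 1: entropy.** For $v\in V$, let $S_v=\{f_p:c_p=v\}\subset F$. These sets depend only on the labels $u=(u_v)$. The pair $(c_p,f_p)$ determines $p$, because each $\sigma_{f^{-1}}$ is a permutation. Hence $\sum_v|S_v|=m$. Given $u$, the coordinates of $\xi$ are a fixed rearrangement of those of the independent blocks $\phi^{S_v}(x_v)$, $v\in V$. So (2) gives
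$$H(\xi)\ge H(\xi\mid u)=\mathbb E\sum_{v\in V}H(\mu_{S_v})\ge hm.\tag{5}$$

**Step 2: mean.** Call $p\in V$ *good* if

- (a) $\sigma_{f^{-1}}\sigma_wp=\sigma_{f^{-1}w}p$ for all $f\in F$ and $w\in W$, and
- (b) the points $\sigma_{t^{-1}}p$, $t\in J$, are distinct.

The proportion $b'$ of points that are not good tends to $0$. Take $i$ so large that $b'\le\varepsilon/4$.

Fix a good $p$. Among the points in (b), let $v=\sigma_{t^{-1}}p$ be the one with the least label. By symmetry $t$ is uniform in $J$, so $t\in I$ with probability at least $1-\varepsilon/2$.

Suppose that $t\in I$, and let $w\in W$. By (a), the candidates of $q=\sigma_wp$ are
$$\sigma_{f^{-1}}q=\sigma_{(w^{-1}f)^{-1}}p,\qquad f\in F.$$
Since $w^{-1}F\subset J$, these are distinct points from the list in (b). Since $wt\in F$, they include $v$. Therefore $c_q=v$ and $f_q=wt$, so that $\xi(\sigma_wp)=\phi(T_wT_tx_v)$. This holds for all $w\in W$, and thus
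$$\xi^W(p)=\phi^W(T_tx_v)\quad\text{whenever }t\in I.$$

Now $t$ and $v$ depend only on $u$, so the conditional law of $T_tx_v$ given $u$ is $\mu$. Hence $\xi^W(p)$ agrees, with probability at least $1-\varepsilon/2$, with a random variable of law $\mu_W$. Averaging over all $p\in V$ gives
$$d(\mathbb EP^W_\xi,\mu_W)\le\varepsilon/2+b'\le3\varepsilon/4.\tag{6}$$

**Step 3: variance.** The pattern $\xi^W(p)$ depends only on the pairs $(u_v,x_v)$ with $v$ in
$$D_p=\{\sigma_{f^{-1}}\sigma_wp:f\in F,\ w\in W\}.$$
Put $K=|F||W|$. Each $D_p$ has at most $K$ points, and each point lies in $D_q$ for at most $K$ values of $q$. So for each $p$, the patterns $\xi^W(p)$ and $\xi^W(q)$ are independent for all but at most $K^2$ values of $q$. It follows that
$$\operatorname{Var}P^W_\xi(a)\le K^2/m\quad\text{for every }a\in A^W.$$

If $\xi\notin\Omega(W,\varepsilon)$, then by (6) some $P^W_\xi(a)$ differs from its mean by at least $\varepsilon/(2|A|^{|W|})$. Chebyshev's inequality gives
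$$\mathbb P\big(\xi\notin\Omega(W,\varepsilon)\big)\le\frac Cm,\qquad\text{where } C=\frac{4K^2|A|^{3|W|}}{\varepsilon^2}.\tag{7}$$

**Step 4: counting.** Once $m>C$, the set $\Omega=\Omega(W,\varepsilon)$ is nonempty by (7). Conditioning on whether $\xi\in\Omega$, and using (5) and (7), we get
$$hm\le H(\xi)\le\log2+\log|\Omega|+\mathbb P(\xi\notin\Omega)\,m\log|A|\le\log|\Omega|+\log 2+C\log|A|.$$
So $|\Omega(W,\varepsilon)|\ge\frac12|A|^{-C}e^{hm}$ for all large $i$. Since $W$ and $\varepsilon$ were arbitrary, $h(\Sigma,\phi)\ge h$. This completes the proof of Theorem 1. ∎

## 5. Extensions

### Random sofic approximations and upper-sofic entropy

Bowen [4, §§2 and 6] also allows $\sigma=\sigma^i$ to be random. The sizes $m_i\to\infty$ remain deterministic, and the exceptional sets in the two sofic conditions are required to have *expected* size $o(m)$.

Consider random elements $\xi_i\in A^{V_i}$, jointly distributed with $\sigma^i$ and defined along some subsequence of indices. Say that $(\xi_i)$ *converges* if $\mathbb EP^W_{\xi_i}\to\mu_W$ for every $W$. Say that it *converges strongly* if $P^W_{\xi_i}\to\mu_W$ in probability for every $W$. The *upper-sofic entropy* $\overline h$ is the supremum of
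$$\limsup_i H(\xi_i\mid\sigma^i)/m_i$$
over convergent sequences. The *lower-sofic entropy* $\underline h$ is the same supremum over strongly convergent sequences.

**Theorem 2** (Bowen). *For every random sofic approximation, $\underline h=\overline h=h$.*

*Proof.* Strong convergence implies convergence, so $\underline h\le\overline h$.

Apply (3) conditionally on $\sigma$ and average, using concavity of entropy:
$$\frac{H(\xi\mid\sigma)}m\le\frac{H(\mathbb EP^F_\xi)}{|F|}+(\mathbb Eb)\log|A|.$$
Since $\mathbb Eb\to0$, we get $\overline h\le H(\mu_F)/|F|$ for every $F$. Hence $\overline h\le h$.

Next fix $W$ and $\varepsilon$, and define $\xi$ by (4), with the $u_v$ and $x_v$ independent of $\sigma$. Step 1 holds for every map $\sigma:G\to\operatorname{Sym}(V)$, so $H(\xi\mid\sigma)\ge hm$. By (7) and Markov's inequality,
$$\mathbb P\big(\xi\notin\Omega(W,\varepsilon)\big)\le\mathbb P(b'>\varepsilon/4)+C/m\longrightarrow0.$$
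Letting $W\uparrow G$ and $\varepsilon\downarrow0$ sufficiently slowly with $i$ produces a strongly convergent sequence with $H(\xi_i\mid\sigma^i)\ge hm_i$. Hence $\underline h\ge h$. ∎

Bowen also writes the lower-sofic entropy as $\inf_{W,\varepsilon}\limsup_i\mathbb E\log|\Omega(W,\varepsilon)|/m$. Here we read $\log0$ as $0$, since otherwise rare values of $\sigma$ with no microstates could make the expectation $-\infty$. This expression also equals $h$. Indeed, $b$ and $b'$ tend to $0$ in probability, so the bounds of Sections 3 and 4 apply outside an event of probability $o(1)$. On that event, $\log|\Omega(W,\varepsilon)|/m$ lies in $[0,\log|A|]$.

### Actions without a finite generator

Let $\Sigma$ again be deterministic. Let $\chi=\beta\circ\phi$, where $\beta:A\to B$ is a map of finite sets. Write $\Omega_\phi(W,\varepsilon)$ for the microstates of $\phi$, and put
$$h(\Sigma,\chi:\phi)=\inf_{W,\varepsilon}\limsup_{i\to\infty}\frac1m\log\big|\beta\circ\Omega_\phi(W,\varepsilon)\big|.$$
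The sofic entropy of an arbitrary action is $\sup_\chi\inf_\phi h(\Sigma,\chi:\phi)$, where $\chi$ ranges over finite observables and $\phi$ over finite observables refining $\chi$. This is Kerr's formulation [13] of the Kerr–Li entropy, written with observables as in [12, §2].

**Theorem 3** (Kerr–Li [14]). *The sofic entropy of every probability-measure-preserving action of $G$ equals its Kolmogorov–Sinai entropy $\sup_\chi h(\chi)$.*

*Proof.* It suffices to show that $h(\Sigma,\chi:\phi)=h(\chi)$ for all $\chi$ and $\phi$ as above.

Since $\beta\circ\Omega_\phi(W,\varepsilon)\subset\Omega_\chi(W,\varepsilon)$, Section 3 gives $h(\Sigma,\chi:\phi)\le h(\chi)$.

Conversely, define $\xi$ by (4). Then $\beta\circ\xi$ is given by (4) with $\chi$ in place of $\phi$, so $H(\beta\circ\xi)\ge h(\chi)m$ by Step 1. By (7), for large $i$ it lies in $\beta\circ\Omega_\phi(W,\varepsilon)$ with probability at least $1-C/m$. Step 4 applied to $\beta\circ\xi$ gives $h(\Sigma,\chi:\phi)\ge h(\chi)$. ∎
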